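\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Activity-dependent rewiring and criticality]{Self-organized criticality in Boolean networks with activity-dependent rewiring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60J27, 05C80, 82C27}
\keywords{Adaptive networks; Random Boolean networks; Threshold networks; Self-organized criticality; Damage spreading}

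\begin{abstract}
We study Boolean networks that rewire themselves by the rule of Bornholdt and Rohlf: a frozen node gains an input and an active node loses one.
Simulations have suggested that this rule drives a large network to the boundary between order and chaos, whatever its update functions.
In the annealed setting, where the functions are redrawn at each rewiring step, we show that the outcome depends on the functions.
For uniformly random functions, a stationary network with bounded mean connectivity is chaotic.
This disproves the prediction of Liu and Bassler for their annealed model.
For threshold functions with a large threshold and a fixed number of potential inputs, the rule does produce criticality.
The growth factor of a perturbation tends to one, uniformly over large times, as the network size and then the observation window tend to infinity.
This holds over a range of parameters, and links are added and removed at the same rate.
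\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns large Boolean networks whose links are created and removed in response to the activity of the nodes.
There are $N$ nodes, each with $K$ slots.
Slot $j$ of node $i$ is attached to a source node $\pi(i,j)$, and $I_i\subset\{1,\dotsc,K\}$ is the set of slots that carry a link.
We call $(\pi,I_1,\dotsc,I_N)$ the \emph{wiring}.
The states $x_i(t)\in\{-1,1\}$ change on a fast time scale $t=0,1,\dotsc$, and the wiring changes on a slow time scale $\tau\ge0$:
\begin{align}
	x_i(t+1)&=\varphi_i\big(x_{\pi(i,j)}(t):j\in I_i\big), \label{eq:fast}\\
	I_i&\longrightarrow
	\begin{cases}
		I_i\cup\{\text{a uniformly chosen empty slot}\} & \text{if $i$ is frozen},\\
		I_i\setminus\{\text{a uniformly chosen occupied slot}\} & \text{if $i$ is active}.
	\end{cases} \label{eq:slow}
\end{align}
Each node has a Poisson clock of rate one on the slow scale.
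When the clock of $i$ rings, independent random functions $\varphi_1,\dotsc,\varphi_N$ and a uniform initial state are drawn, and \eqref{eq:fast} is run with these functions held fixed.
Node $i$ is \emph{frozen} if $x_i$ is constant during the observation period, and \emph{active} otherwise.
Then \eqref{eq:slow} is applied to $i$; a frozen node with no empty slot does not move.
The observation period is the limit cycle, or a long window of late times.

Order and chaos are distinguished by the way perturbations spread \cite{Kauffman,DP}.
Given a random wiring, draw the functions afresh and run two copies of \eqref{eq:fast}.
Let $\chi^N(t)$ be the expected \emph{number} of nodes at which the copies differ at time $t$, when a uniform initial state is flipped at one uniformly chosen node.
Let $d^N(t)$ be the expected \emph{fraction} of such nodes when the two initial states are independent and uniform.
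We call a sequence of random wirings \emph{critical} if
\begin{equation}\label{eq:critical}
	0<\inf_t\liminf_{N\to\infty}\chi^N(t)\le\sup_t\limsup_{N\to\infty}\chi^N(t)<\infty,
	\qquad \lim_{t\to\infty}\limsup_{N\to\infty}d^N(t)=0.
\end{equation}
In Kauffman's network with $k$ random inputs per node, $\chi^N(t)\to(k/2)^t$, and \eqref{eq:critical} holds exactly when $k=2$.

The rule \eqref{eq:slow} was proposed by Bornholdt and Rohlf \cite{BR} to explain how neural and genetic networks might reach criticality without being tuned.
It is one of the founding examples of an adaptive network \cite{GB,RB09}, and related rules continue to be studied for biological and artificial neural networks \cite{MG,LBB,VM}.
The evidence in \cite{BR} is numerical and concerns threshold functions.
The explanation offered there is that the fraction of frozen nodes becomes a step function at the critical point.
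Liu and Bassler \cite{LB} simulated the same rule with uniformly random Boolean functions; the system above is their \emph{annealed model}.
They concluded that the stationary network is critical, and conjectured that its in-degree distribution tends to the point mass at $2$.
The review \cite{RB09} describes the mechanism as independent of the details of the update functions.

We know of no proof or disproof of these claims.
Haruna \cite{Haruna} notes the absence of an analytic treatment and gives a mean field calculation for a different rule, which is critical only when a ratio of rates is set to one.
Droste, Do and Gross \cite{DDG} use a moment closure for a neural model, in which criticality appears when links are added much more slowly than they are removed.
Self-organized criticality has been proved for other kinds of systems, such as mean field forest fires \cite{RT} and a modified Curie--Weiss model \cite{CG}.
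The difficulty with \eqref{eq:slow} is that each decision depends on a deep neighborhood of the node.
The evolved wiring is therefore correlated, and its degree distribution does not determine whether it is critical.

We prove one negative and one positive result.
The negative result (Theorem \ref{thm:negative}) is that the annealed model of Liu and Bassler does not behave as predicted.
If its mean connectivity stays bounded, then both parts of \eqref{eq:critical} fail.
The reason is short.
In equilibrium half of the nodes are active, and for uniformly random functions this much activity forces $d^N(t)\ge1/8-o(1)$.

The positive result (Theorem \ref{thm:positive}) is that threshold networks with a large threshold do become critical.
In the large network limit $\chi(t)$ is comparable to $\Lambda^t$, and $\Lambda\to1$ as the observation window grows.
The proof has three parts.
First, whatever decisions a node takes, a centered sum over its inputs has the size of a sum of independent terms (Lemma \ref{lem:selection}).
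This gives a spectral gap for the operator that propagates damage, although we never identify the law of the wiring.
Second, the activity jumps exactly at $\Lambda=1$ (Proposition \ref{prop:jump}), as Bornholdt and Rohlf anticipated.
The jump comes from the convexity of the tail of the binomial distribution, which is why the threshold is taken large.
Third, we differentiate $\Lambda$ in $\tau$ and show that the jump holds it at one.

The precise algorithm simulated in \cite{BR} has threshold zero and keeps almost all signs of the couplings from one step to the next.
Neither theorem covers it, nor the quenched model of \cite{LB}, and their criticality remains undecided.

\subsection{Organization}
Sections \ref{sec:uniform} and \ref{sec:threshold} state the results for uniformly random functions and for threshold functions.
The corresponding proofs are in Sections \ref{sec:pf-uniform} and \ref{sec:pf-threshold}.
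Appendix \ref{sec:binomial} contains the binomial estimates.

\subsection{Notation}
Write $[K]=\{1,\dotsc,K\}$ and $k_i=|I_i|$.
The letter $o$ denotes a uniformly chosen node of a finite network, or the root of a tree.
A \emph{backward path} moves from a node to the source of one of its links, and so on.
The neighborhood of depth $t$ of a node \emph{is a tree} if the backward paths of length at most $t$ from it end at distinct nodes.
We write $W_n$ for a sum of $n$ independent uniform signs, and $\|\cdot\|_s$ for the $L^s$ norm.

The laws of update functions used below are invariant under permuting the inputs and under negating any one input.
Hence, for a function of $k$ inputs, the probability of being non-constant on a given subcube of dimension $m$ depends only on $k$ and $m$.
Call it $\psi_k(m)$; it is nondecreasing in $m$.
Put $p_0=0$, $p_k=\psi_k(1)$ and $\sigma_k=kp_k$.

\section{Networks with uniformly random functions}\label{sec:uniform}

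We begin with the annealed model of \cite{LB}.

\begin{Condition}\label{cond:uniform}
\leavevmode
\begin{enumerate}[(i)]
\item $K=N$, $\pi(i,j)=j$, and $\varphi_i$ is uniform among all Boolean functions of $k_i$ inputs.
\item The observation period is a set of times, possibly depending on the trajectory, contained in $[T_N,\infty)$, where $1\le T_N\to\infty$.
\item The wiring has a stationary law, and $\sup_N\E k_o<\infty$.
\end{enumerate}
\end{Condition}

\begin{Remark}
Part (ii) includes observation of the exact limit cycle, whose states recur at arbitrarily late times.
A stationary law exists because the state space is finite.
The bound in (iii) is part of the prediction of \cite{LB}, according to which $\E k_o\to2$.
\end{Remark}

The following theorem, proved in Section \ref{sec:pf-uniform}, therefore refutes that prediction.

\begin{Theorem}\label{thm:negative}
Suppose Condition \ref{cond:uniform} holds. Then for every $t\ge0$:
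\begin{enumerate}[(a)]
\item $\liminf_{N\to\infty}d^N(t)\ge1/8$.
\item $\limsup_{N\to\infty}\sum_{n=0}^t1/\chi^N(n)\le24$.
\end{enumerate}
In particular both parts of \eqref{eq:critical} fail.
Moreover $\Pb(k_o\text{ is even})\to1/2$, so the in-degree distribution does not tend to a point mass.
\end{Theorem}

\section{Networks with threshold functions}\label{sec:threshold}

Now let $h$ be a positive integer and take
\begin{equation}\label{eq:threshold}
	\varphi(x_1,\dotsc,x_k)=\operatorname{sgn}\Big(\sum_{j=1}^kw_jx_j+\frac{w_0}{2}-h\Big),
\end{equation}
where $w_0,\dotsc,w_k$ are independent uniform signs.
The sign $w_0$ only breaks ties.
Fix any $M\ge1$.

\begin{Condition}\label{cond:threshold}
\leavevmode
\begin{enumerate}[(i)]
\item $K$ does not depend on $N$, and the $\pi(i,j)$ are independent and uniform on $[N]$.
At $\tau=0$ the slots are occupied independently with some probability $\rho\in[0,1]$.
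The observation period is $\{T,\dotsc,2T\}$, where $T\ge1$.
\item The functions are given by \eqref{eq:threshold}, $\sigma_K>1$, and $K\le Mh^2/\log h$.
\end{enumerate}
\end{Condition}

\begin{Remark}
Observing the second half of a finite run is the cutoff used in \cite{BR}.
The inequality $\sigma_K>1$ says that the network with all slots occupied is chaotic.
By Stirling's formula, the smallest such $K$ is $(\frac12+o(1))h^2/\log h$; see \cite{Rohlf} for the critical line of static networks.
At the upper end of the allowed range, $\sigma_K=h^{1-1/(2M)+o(1)}$.
Thus the initial network may lie deep in either phase.
\end{Remark}

Let $\chi^N_T(\tau,t)$ and $d^N_T(\tau,t)$ be the quantities $\chi^N(t)$ and $d^N(t)$ for the wiring at time $\tau$.
The next two theorems are proved in Section \ref{sec:pf-threshold}.

\begin{Theorem}\label{thm:limit}
Suppose Condition \ref{cond:threshold}(i) holds.
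Then the rewiring process is well defined on the infinite $K$-ary tree in which the slots of each node are attached to its children.
For fixed $T,\tau,t$, the wiring at time $\tau$ within depth $t$ of $o$ converges in law, as $N\to\infty$, to that of the tree process.
Consequently the limits $\chi_T(\tau,t)=\lim_N\chi_T^N(\tau,t)$ and $d_T(\tau,t)=\lim_Nd_T^N(\tau,t)$ exist.
\end{Theorem}

\begin{Theorem}\label{thm:positive}
There is $h_0=h_0(M)$ with the following property.
Suppose Condition \ref{cond:threshold} holds with $h\ge h_0$.
Then there is $\tau_0=\tau_0(h,K)$ such that for each $\eps>0$ one can find $T_0$ and $t_0$ for which the following hold whenever $T\ge T_0$, $\tau\ge\tau_0$ and $\rho\in[0,1]$.
\begin{enumerate}[(a)]
\item There is a number $\Lambda=\Lambda_T(\tau)\in[1-\eps,1+\eps]$ such that
\[
	\tfrac12\Lambda^t\le\chi_T(\tau,t)\le2\Lambda^t\qquad\text{for all }t\ge0.
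\]
\item $d_T(\tau,t)\le\eps$ for all $t\ge t_0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By a diagonal argument, for each $\tau\ge\tau_0$ the wirings at time $\tau$ satisfy \eqref{eq:critical} if $T=T_N\to\infty$ slowly enough.
We make no claim here for observation of the exact limit cycle.
The contrast with Theorem \ref{thm:negative} is caused by the functions, and not by the window or the bound on the number of slots (see Remark \ref{rmk:contrast}).
\end{Remark}

\section{Proofs for uniformly random functions}\label{sec:pf-uniform}

\subsection{Recursions on trees}

This subsection applies to both kinds of functions.
For $f\in[0,1]^k$, form a random subset of $[k]$ that contains each $j$ independently with probability $f_j$, and let $B$ be its size.
Let $D_k(f)$ be the probability that flipping the inputs in this subset changes the value of $\varphi$.
By invariance, this does not depend on the point at which the flips are made.
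Also put
\[
	S_k(f)=p_k\sum_{j=1}^kf_j,\qquad\Psi_k(f)=\E\psi_k(B).
\]
The map $\Psi_k$ is nondecreasing in each coordinate.

Fix a wiring and a node $i$, and average only over the functions and initial states.
Let $\hat\chi_i(t)$ be the expected number of nodes whose initial flip changes $x_i(t)$.
Let $\hat d_i(t)$ be the probability that independent initial states give different values of $x_i(t)$.
Let $\hat u_i(t)$ be the probability that $x_i(t)$ is a non-constant function of the initial state.
The recursion for $\hat d$ below goes back to \cite{DP,DW}, and the one for $\hat u$ is Flyvbjerg's stable core recursion \cite{Flyvbjerg}; see also \cite{SS}.

\begin{Lemma}\label{lem:tree}
We have $\hat\chi_i(0)=\hat u_i(0)=1$ and $\hat d_i(0)=1/2$.
If the neighborhood of depth $t+1$ of $i$ is a tree, then, with $j$ ranging over the inputs of $i$,
\[
	\hat\chi_i(t+1)=S_{k_i}\big((\hat\chi_j(t))_j\big),\quad
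	\hat d_i(t+1)=D_{k_i}\big((\hat d_j(t))_j\big),\quad
	\hat u_i(t+1)=\Psi_{k_i}\big((\hat u_j(t))_j\big).
\]
\end{Lemma}

\begin{proof}
The values $x_j(t)$ depend on disjoint sets of functions and initial states, and not on $\varphi_i$.
One initial flip changes at most one of them, which gives the first formula ($S_k$ is extended linearly).
The events that they differ between two copies are independent, which gives the second.
Given the functions, the range of $(x_j(t))_j$ is a subcube whose free coordinates are the non-constant inputs.
This gives the third.
\end{proof}

\subsection{Local structure of the stationary wiring}

Under Condition \ref{cond:uniform} a decision may depend on the entire network.
The next proof uses nothing about how decisions are made.

\begin{Lemma}\label{lem:local}
Under Condition \ref{cond:uniform}, for each $t$ the neighborhood of depth $t$ of $o$ is a tree with probability tending to one.
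\end{Lemma}

\begin{proof}
Run the stationary process on $(-\infty,0]$ and put $\bar k=\sup_N\E k_o$.
Attach to each ring an independent uniform node, the \emph{proposal}.
Call the ring a \emph{collision} if the proposal is already an input.
When a link is added, its source is the proposal if there is no collision, and a uniform non-input otherwise.
Let $H_\tau$ be the directed multigraph of all proposals made in $[-\tau,0]$.
Its edge multiplicities are independent Poisson variables of mean $\tau/N$.
Call a node \emph{$\tau$-bad} if one of its links at time $0$ is not in $H_\tau$.
We claim that
\begin{equation}\label{eq:bad}
	\lim_{\tau\to\infty}\limsup_{N\to\infty}\Pb(o\text{ is $\tau$-bad})=0.
\end{equation}

Consider the rings of $o$ in $[-\tau,0]$.
The expected number of collisions is at most $\tau\bar k/N$.
Let $Q$ be the sum of the in-degrees of $o$ just before these rings, so that $\E Q\le\tau\bar k$.
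Let $n$ be the number of deletions, and let $\Xi$ be the sum of the reciprocal in-degrees just before them.
By the Cauchy--Schwarz inequality, $\Xi Q\ge n^2$.
If there is no collision, then $2n+k_o(0)$ is at least the number of rings.
So, with probability tending to one in the iterated limit, $n\ge\tau/4$ and $Q\le\tau^{3/2}$, and hence $\Xi\ge\sqrt\tau/16$.
For a link present at time $-\tau$, the indicator of its survival times the exponential of the running value of $\Xi$ is a supermartingale, because $(1-1/k)e^{1/k}\le1$.
The probability that some such link survives and $\Xi\ge\sqrt\tau/16$ is therefore at most $\bar ke^{-\sqrt\tau/16}$.
This proves \eqref{eq:bad}.

We now show by induction on $t$ that for each $\eps>0$ there is $\tau$ such that, for large $N$, all backward paths of length at most $t$ from $o$ lie in $H_\tau$ with probability at least $1-\eps$.
This is trivial for $t=0$.
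Suppose that $\tau$ works for $t$ and $\eps/2$.
Let $Y_i$ be the number of nodes from which $i$ can be reached in at most $t$ backward steps of $H_\tau$.
Comparison with a Poisson branching process bounds $\E Y_o^2$ uniformly in $N$.
The probability that a $\tau'$-bad node can be reached from $o$ in this way is at most
\[
	\E\big[Y_o\one_{\{o\text{ is $\tau'$-bad}\}}\big]\le\|Y_o\|_2\,\Pb(o\text{ is $\tau'$-bad})^{1/2}.
\]
By \eqref{eq:bad}, this is below $\eps/2$ for some $\tau'\ge\tau$ and all large $N$.
Thus $\tau'$ works for $t+1$ and $\eps$.
Finally, for fixed $\tau$ and $t$, the neighborhood of $o$ in $H_\tau$ is a tree with probability tending to one.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:negative}}

Let $a$ be the probability, given the wiring, that $o$ is found active.
A node can fail to move only if its in-degree is $N$, and $\Pb(k_o=N)\le\bar k/N$.
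Stationarity of the number of links therefore gives $\E a\to1/2$.
Stationarity of the number of nodes of even in-degree gives the last assertion of the theorem.

(a) Here $D_k(f)=\frac12\big(1-\prod_j(1-f_j)\big)$ and $\psi_k(m)=1-2^{1-2^m}$.
We have
\[
	2\big(1-(3/4)^m\big)\ge\psi_k(m),
\]
with equality for $m=0,1,2$, while the left side exceeds one for $m\ge3$.
Taking $m=B$ and averaging gives $4D_k(f/4)\ge\Psi_k(f)$.
Since $D_k$ is nondecreasing, Lemma \ref{lem:tree} and induction yield
\begin{equation}\label{eq:quarter}
	\hat d_o(t)\ge\hat u_o(t)/4
\end{equation}
on the event $\mathcal T$ that the neighborhood of depth $t$ of $o$ is a tree.
If $x_o(t)$ does not depend on the initial state, then $x_o$ is constant from time $t$ on.
Hence $a\le\hat u_o(t)$ once $T_N\ge t$.
By Lemma \ref{lem:local},
\begin{equation}\label{eq:eighth}
	d^N(t)\ge\E[\hat d_o(t)\one_{\mathcal T}]\ge\tfrac14\big(\E a-\Pb(\mathcal T^c)\big)\longrightarrow\tfrac18.
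\end{equation}

(b) The argument is a form of the conductance bound for percolation on trees \cite{Lyons}.
On $\mathcal T$, give a node $i$ at depth $n\le t$ the value $y_i=-\log(1-\hat d_i(t-n))\in[0,\log2]$.
If $n<t$, the sum of the values of its inputs is
\[
	-\log(2e^{-y_i}-1)=2y_i-\log\big(1-(e^{y_i}-1)^2\big)\ge2y_i+y_i^2.
\]
Let $Z_n$ be the number of nodes at depth $n$, and let $X_n$ be the sum of their values.
Put $m_n=2^{-n}\E[X_n\one_{\mathcal T}]$ and $z_n=2^{-n}\E[Z_n\one_{\mathcal T}]$.
Since $\chi^N(n)=\E\hat\chi_o(n)$ and $p_k=1/2$ for $k\ge1$, we have $m_n\le z_n\le\chi^N(n)$.
By \eqref{eq:eighth}, $\liminf_Nm_0\ge1/8$.
The Cauchy--Schwarz inequality gives $m_{n+1}\ge m_n+m_n^2/(2z_n)$, so
\[
	\frac1{m_n}-\frac1{m_{n+1}}\ge\frac1{2z_n+m_n}\ge\frac1{3\chi^N(n)}.
\]
Summing over $n<t$ proves (b), as $t$ is arbitrary. \qed

\section{Proofs for threshold functions}\label{sec:pf-threshold}

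\subsection{Proof of Theorem \ref{thm:limit}}

We use a graphical construction \cite{Harris}.
Give each node its initial set of slots and its clock, and attach two independent uniform marks to each ring.
Since the functions and the initial state are drawn afresh, the outcome of a test is a Bernoulli variable whose parameter depends only on the wiring within depth $2T$.
The first mark decides this outcome, and the second chooses the slot.

A \emph{chain} is a sequence of rings at decreasing times in $[0,\tau]$, each at a node within depth $2T$ of the previous one.
Here depth is measured through all slots, occupied or not.
The expected number of chains of length $n$ starting at a given node is at most $(K^{2T+1}\tau)^n/n!$.
The state of a node at time $\tau$ is therefore determined by finitely many rings, which defines the process on the tree.
In the finite network, the neighborhood of $o$ of any fixed depth, through all slots, is a tree with probability tending to one.
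Use the same randomness on this neighborhood and on the infinite tree.
The two wirings then agree within depth $t$ unless there is a long chain.
Finally, $\hat\chi_o(t)$ and $\hat d_o(t)$ are bounded functions of the wiring within depth $t$. \qed

\medskip
From now on we work on the tree.
Let $\omega$ denote all of its randomness, for all times, and let $\omega_j$ be the part belonging to the subtree of the $j$-th child of the root.
Then $\omega_1,\dotsc,\omega_K$ are independent copies of $\omega$, and are independent of the initial set, clock and marks of the root.
The wiring of the $j$-th subtree is the same function of $\omega_j$ as the whole wiring is of $\omega$.

For a function $f$ of $\omega$, write $f_j=f(\omega_j)$.
Let $I$ be the set of occupied slots of the root at time $\tau$, and put $k=|I|$, $\sigma=\sigma_k$ and $\lambda=\E\sigma$.
Let $a$ be the probability, given the wiring at time $\tau$, that the root is found active.
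Define $Sf$, $Df$ and $\Psi f$ by applying $S_k$, $D_k$ and $\Psi_k$ to $(f_j)_{j\in I}$.
By Lemma \ref{lem:tree},
\[
	\chi_T(\tau,t)=\E S^t1,\qquad d_T(\tau,t)=\E\hat d(t),\qquad\hat d(t):=\hat d_o(t)=D^t(1/2).
\]

\subsection{Preliminary estimates}

Set
\[
	\delta=\frac1{20M},\quad q=\lceil20/\delta\rceil,\quad r=q^2,\quad\eta=h^{-\delta/2},\quad L=Kh^{-\delta},\quad\Gamma=Kh^{-1-2\delta}.
\]
All statements below are for $h\ge h_0(M)$; in particular $K\le h^2/8$.
Constants $C$ depend only on $M$, while $c,\kappa>0$ may also depend on $h$ and $K$.
None depends on $T$, $\tau$ or $\rho$.
The first lemma is proved in Appendix \ref{sec:binomial}.

\begin{Lemma}\label{lem:binomial}
Let $0\le m\le k\le K$.
\begin{enumerate}[(a)]
\item $p_k$ is nondecreasing in $k$, $p_k\le h^{-1-2\delta}$, and $p_k\le e^{-h^\delta}$ if $k\le L+1$. Also $K\ge h^2/(4\log h)$.
\item If $m\le h^{1+2\delta}$, then $\psi_k(m)\ge\big(m+h^{-4}\one_{\{m\ge3\}}\big)p_k$.
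\item If $m\ge h^{1+\delta}/120$, then $\psi_k(m)\ge1-e^{-h^\delta}$.
\end{enumerate}
\end{Lemma}

In particular $\sigma\le\sigma_K\le\Gamma$ and $1<\Gamma\le h$.
Part (b) will make $\Psi$ larger than $S$.
The operator $D$ is smaller than $S$.
Indeed, the Fourier formulas for noise sensitivity and influence \cite[Chapter 2]{ODonnell} give
\[
	D_k(f)=\frac12\sum_{A\subset[k]}\E[\hat\varphi(A)^2]\Big(1-\prod_{j\in A}(1-2f_j)\Big),\qquad p_k=\sum_{A\ni j}\E[\hat\varphi(A)^2].
\]
Thus $D$ is a monotone map of the functions with values in $[0,1/2]$ into themselves, and $\hat d(t)$ is nonincreasing in $t$.
For such functions,
\begin{equation}\label{eq:D}
	Sf-\sum_{j\ne j'\in I}f_jf_{j'}\le Df\le Sf-c\,p_k\sum_{j\ne j'\in I}f_jf_{j'}.
\end{equation}
The lower bound is Bonferroni's inequality.
For the upper bound, note that $1-\prod_{j\in A}(1-2f_j)\le2\sum_{j\in A}f_j-4f_lf_{l'}$ for any distinct $l,l'\in A$.
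If $p_k>0$, then $k\ge h$, and with positive probability $\varphi$ depends on all of its inputs.
A Boolean function of degree one depends on a single input, so some set $A$ with $|A|\ge2$ has positive weight.
By symmetry we may choose $A$ to contain the indices of the two largest $f_j$.

The next lemma controls the correlations created by rewiring.

\begin{Lemma}\label{lem:selection}
For $s\in\{q,2q,r\}$ and every $f\in L^s$,
\[
	\Big\|\sum_{j\in I}f_j-k\,\E f\Big\|_s\le CK^{1/2+1/s}\|f\|_s.
\]
\end{Lemma}

\begin{proof}
Condition on $\omega_1,\dotsc,\omega_K$ and on the ring times of the root.
Let $\bar f=K^{-1}\sum_{j\in[K]}f_j$, $y_j=f_j-\bar f$ and $b=\max_j|y_j|$.
Let $Y_n$ be the sum of the $y_j$ over the slots occupied after the $n$-th ring.
The sum over the empty slots is then $-Y_n$.

Condition further on the past and on the outcome of the next test.
If $l$ slots are occupied, the mean of $Y_{n+1}$ is $(1-1/l)Y_n$ after a deletion, and $(1-1/(K-l))Y_n$ after an addition.
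If there is no move, then $l=K$ and $Y_{n+1}=Y_n=0$.
In all cases the mean has absolute value at most $(1-1/K)|Y_n|$, and $Y_{n+1}$ lies in an interval of length $2b$.
Hoeffding's lemma, the convexity of $\log\cosh$ and Jensen's inequality give, under the first conditioning,
\[
	\E\cosh(\beta Y_{n+1})\le e^{\beta^2b^2/2}\big(\E\cosh(\beta Y_n)\big)^{1-1/K},\qquad\beta\in\mathbb R.
\]
The bound $\E\cosh(\beta Y_n)\le e^{K\beta^2b^2/2}$ holds for $n=0$ by Hoeffding's lemma, and hence for all $n$.
Removing the conditioning,
\[
	\Big\|\sum_{j\in I}y_j\Big\|_s\le C\sqrt K\,\|b\|_s\le CK^{1/2+1/s}\|f\|_s.
\]
Finally, $\|k(\bar f-\E f)\|_s\le C\sqrt K\|f\|_s$ by the Marcinkiewicz--Zygmund inequality.
\end{proof}

\subsection{The damage operator}

The operator $S$ is an analogue of the matrix used as a stability criterion in \cite{POGL}.
Write
\[
	Sf=\sigma\,\E f+Rf,\qquad Rf=p_k\Big(\sum_{j\in I}f_j-k\,\E f\Big).
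\]
Then $R1=0$, and
\begin{equation}\label{eq:R}
	\|Rf\|_s\le\eta\|f\|_s\quad(s\in\{q,2q,r\}),\qquad|\E Rf|\le\frac{\eta(1+\lambda)}{\Gamma}\|f\|_q.
\end{equation}
The first bound follows from Lemmas \ref{lem:binomial}(a) and \ref{lem:selection}.
For the second, let $q'$ be the conjugate exponent of $q$.
We have $p_k\le\sigma/L+e^{-h^\delta}$ and $\|\sigma\|_{q'}\le\lambda^{1/q'}K^{1/q}$, so $\|p_k\|_{q'}\le2(1+\lambda)K^{1/q}/L$.
H\"older's inequality and Lemma \ref{lem:selection} bound $\Gamma|\E Rf|$ by $C(1+\lambda)h^{4/q-\delta}\|f\|_q$, as required.

\begin{Lemma}\label{lem:spectral}
\leavevmode
\begin{enumerate}[(a)]
\item If $\lambda\le1/2$, then $\E S^t1\le2(3/4)^t$ for all $t$.
\item If $\lambda\ge1/4$, there are a number $\Lambda$, a function $v\ge0$ and a positive linear functional $\ell$ on $L^q$ such that
\begin{gather}
	Sv=\Lambda v,\quad\ell(Sf)=\Lambda\ell(f),\quad\E v=\ell(1)=1,\quad\ell(\sigma)=\Lambda,\notag\\
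	|\Lambda-\lambda|\le20\eta,\quad\|v\|_{2q}\le10\Gamma,\quad|\ell(f)-\E f|\le\frac{20\eta}{\Gamma}\|f\|_q.\label{eq:ell}
\end{gather}
Moreover $\frac12\Lambda^t\le\E S^t1\le2\Lambda^t$ for all $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:R}, $S$ contracts the norm $|\E f|+\|f\|_q/(4\Gamma)$ by a factor of $3/4$.

(b) For $z\ge\lambda/2$, \eqref{eq:R} gives $\sum_{n\ge1}z^{-n}|\E R^nf|\le20\eta\|f\|_q/\Gamma$.
The continuous function $z\mapsto\sum_{n\ge0}z^{-n}\E R^n\sigma$ therefore stays within $20\eta$ of $\lambda$, and has a fixed point $\Lambda\ge1/5$ in that range.
Define
\begin{equation}\label{eq:series}
	v=\sum_{n\ge0}\Lambda^{-n-1}R^n\sigma,\qquad\ell(f)=\sum_{n\ge0}\Lambda^{-n}\E R^nf.
\end{equation}
The normalizations and \eqref{eq:ell} follow at once.
Also $Sv=\sigma+Rv=\Lambda v$, and $\ell(Sf)=\Lambda\E f+\ell(Rf)=\Lambda\ell(f)$.
By \eqref{eq:ell}, $|\ell(v)-1|\le200\eta$.

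If $\ell(f)=0$, then $|\E f|\le20\eta\|f\|_q/\Gamma$, so $\|Sf\|_q\le21\eta\|f\|_q$.
It follows that for every $f\in L^q$,
\begin{equation}\label{eq:power}
	\Lambda^{-t}S^tf\longrightarrow\ell(f)v/\ell(v)\quad\text{in }L^q.
\end{equation}
Since $S$ preserves positivity, $v\ge0$ and $\ell$ is positive.
The function $1-v/\ell(v)$ lies in the kernel of $\ell$ and has norm at most $12\Gamma$.
Hence $|\E S^t1-\Lambda^t/\ell(v)|\le240\eta(21\eta)^t$, which gives the last assertion.
\end{proof}

We will often use that $|\ell(f)|\le2\|f\|_q$.
When $\Lambda\ge1/2$, define the cone
\[
	\Cc=\{f\in L^r:f\ge0,\ \|f\|_r\le10\Gamma\ell(f)\}.
\]
It contains the positive constants.
The next lemma says that a function in $\Cc$ is spread over many inputs.

\begin{Lemma}\label{lem:cone}
Suppose $\Lambda\ge1/2$. Let $f\in\Cc$ and $\theta=\ell(f)>0$.
\begin{enumerate}[(a)]
\item $\theta/2\le\E f\le2\theta$. If $0\le g\le2Sf$ and $\ell(g)\ge\theta$, then $\|g\|_r\le5\Gamma\ell(g)$.
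\item The event
\[
	\Gc(f)=\Big\{k\ge L,\ \sum_{j\in I}f_j\ge L\theta/4,\ \max_{j\in[K]}f_j\le L\theta/16\Big\}
\]
satisfies $\Pb(\{k\ge L\}\setminus\Gc(f))\le h^{-18q}$ and $\ell(p_k\one_{\Gc(f)})\ge1/(4K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:ell}, $|\E f-\theta|\le200\eta\theta$.
Then $\|g\|_r\le2(\Gamma\E f+\eta\|f\|_r)\le5\Gamma\theta$.

(b) If $k\ge L$ and $\sum_{j\in I}f_j<L\theta/4$, the sum in Lemma \ref{lem:selection} has absolute value at least $L\theta/4$.
Recall that $\Gamma/L=h^{-1-\delta}$ and $\delta r\ge20q$.
By Markov's inequality with exponent $r$, this has probability at most $CKh^{-\delta r}\le Ch^{2-20q}$.
A union bound gives the same estimate for the event $\max_jf_j>L\theta/16$.
This proves the first claim.
By Lemma \ref{lem:binomial}(a),
\[
	K\ell(p_k\one_{\Gc(f)})\ge\ell(\sigma)-2\|\sigma\one_{\Gc(f)^c}\|_q\ge\Lambda-2\big(Ke^{-h^\delta}+\Gamma h^{-18}\big)\ge\tfrac14.\qedhere
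\]
\end{proof}

\subsection{The jump in activity}

Fix $\eps\in(0,1/4]$.
Call the time $\tau$ \emph{ordered} if $\lambda\le1/2$, or if $\lambda>1/2$ and $\Lambda\le1-\eps$.
Call it \emph{chaotic} if $\lambda>1/2$ and $\Lambda\ge1+\eps$.
It is essential below that $h_0$ does not depend on $\eps$.

\begin{Proposition}\label{prop:jump}
\leavevmode
\begin{enumerate}[(a)]
\item At an ordered time, $\E a\le\eps_T:=(1-\eps)^T/\eps$.
\item There is $T_1=T_1(\eps,h,K)$ such that, if $T\ge T_1$, then $\E[(1-a)\one_{\{k\ge L\}}]\le3h^{-18q}$ at every chaotic time.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Regard $x_o(t)$ and $x_o(t+1)$ as the results of $t$ steps from $x(0)$ and from $x(1)$.
Given the wiring, the pairs $(x_i(0),x_i(1))$ at depth $t$ are independent of each other and of the functions at smaller depth.
Each pair disagrees with probability $1/2$.
As in Lemma \ref{lem:tree}, $x_o(t)\ne x_o(t+1)$ therefore has probability $\hat d(t)$, which is at most $\frac12S^t1$.
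Sum over $t\ge T$ and apply Lemma \ref{lem:spectral}.

(b) We first show that $\hat d(t)$ does not die out.
We then amplify this small amount of randomness with $\Psi$, and convert the result into activity.

\emph{Step 1: a lower bound on $\hat d$.}
Let $\theta_0=\eps/(200K^2\Gamma^2)$.
We construct functions $g^{(t)}$ with
\[
	0\le g^{(t)}\le\hat d(t),\qquad\ell(g^{(t)})=\theta_0,\qquad\|g^{(t)}\|_r\le5\Gamma\theta_0.
\]
Take $g^{(0)}=\theta_0$.
By \eqref{eq:D} and the independence of the $\omega_j$,
\[
	\ell(Dg^{(t)})\ge\Lambda\theta_0-2K^2\|g^{(t)}\|_q^2\ge\theta_0.
\]
Put $g^{(t+1)}=\theta_0Dg^{(t)}/\ell(Dg^{(t)})$.
This function is at most $Dg^{(t)}$, hence at most both $\hat d(t+1)$ and $Sg^{(t)}$.
Lemma \ref{lem:cone}(a) gives the bound on its norm.

\emph{Step 2: amplification.}
Let $m_1=h^{1+2\delta}$ and $\theta_1=m_1/(15K)$, so that $1/(15h)\le\theta_1\le1/2$.
Suppose that $f\in\Cc$, $f\le1$ and $0<\theta=\ell(f)\le\theta_1$.
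We claim that $f^*=\min(\Psi f,2Sf)$ satisfies
\begin{equation}\label{eq:amplify}
	\ell(f^*)\ge(1+\eps)\theta,\qquad f^*\in\Cc.
\end{equation}
Given $\omega$, take independent Bernoulli variables with means $f_1,\dotsc,f_K$, and let $B$ be their sum over $I$.
By Lemma \ref{lem:binomial}(b),
\begin{equation}\label{eq:cubic}
	\Psi f\ge Sf+h^{-4}p_k\Pb(B\ge3\mid\omega)-(K+1)\Pb(B>m_1\mid\omega).
\end{equation}
The right side is at most $2Sf$, so it is also a lower bound for $f^*$.

On $\Gc(f)$, no term exceeds a quarter of $z=\sum_{j\in I}f_j$, and $z\ge16\theta$.
We can therefore split $I$ into three groups, each with sum at least $z/8\ge2\theta$.
Thus $\Pb(B\ge3\mid\omega)\ge(1-e^{-2\theta})^3\ge\theta^3$ on $\Gc(f)$.
By Lemma \ref{lem:cone}(b), applying $\ell$ to the middle term of \eqref{eq:cubic} gives at least $h^{-4}\theta^3/(4K)$.

Unconditionally, $B$ is bounded by a binomial variable with parameters $K$ and $\E f\le2\theta$.
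Chernoff's bound gives $\Pb(B>m_1)\le(2eK\theta/m_1)^{m_1}\le(\theta/(e\theta_1))^{m_1}$.
Hence
\[
	(K+1)\,\ell\big(\Pb(B>m_1\mid\omega)\big)\le2(K+1)\Pb(B>m_1)^{1/q}\le2(K+1)e^{-m_1/q}(15h)^3\theta^3.
\]
This is smaller than $h^{-4}\theta^3/(4K)$.
So $\ell(f^*)\ge\ell(Sf)=\Lambda\theta$, and Lemma \ref{lem:cone}(a) completes the proof of \eqref{eq:amplify}.

Put $\xi_0=\theta_0/4$ and $f^{(0)}=(g^{(2T)}-2\xi_0)_+$.
Then $\ell(f^{(0)})\ge\theta_0/2$ and $f^{(0)}\in\Cc$.
Apply $f\mapsto f^*$ until $\ell$ exceeds $\theta_1$.
This takes $n\le n_0$ steps, where $n_0$ depends only on $\eps$, $h$ and $K$.
It produces $f^{(n)}\in\Cc$ with $f^{(n)}\le\Psi^nf^{(0)}$.
On $\Gc(f^{(n)})$, the corresponding variable $B$ has conditional mean $z\ge L\theta_1/4=h^{1+\delta}/60$, and $\Pb(B<z/2\mid\omega)\le e^{-z/8}$.
By Lemmas \ref{lem:binomial}(c) and \ref{lem:cone}(b), the function $U=\Psi^{n+1}f^{(0)}$ satisfies
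\begin{equation}\label{eq:U}
	\E[(1-U)\one_{\{k\ge L\}}]\le h^{-18q}+2e^{-h^\delta}.
\end{equation}

\emph{Step 3: from randomness to activity.}
For $0<\xi\le1/2$, call a node \emph{$\xi$-noisy} at time $t$ if, given the wiring and all the functions, each of its two values at time $t$ has probability at least $\xi$.
Let $u_\xi(t)$ be the probability, given the wiring, that the root is $\xi$-noisy at time $t$.
Then $\hat d(t)\le2\xi+u_\xi(t)$.
Since $\hat d$ is nonincreasing, $u_{\xi_0}(t)\ge f^{(0)}$ for all $t\le2T$.

Consider the subcube in which the inputs that are $\xi$-noisy at time $t$ are free, and the others take their more likely value.
Each of its points has conditional probability at least $\xi^K$.
If $\varphi_o$ is non-constant on this subcube, the root is $\xi^K$-noisy at time $t+1$.
Given the wiring, the inputs are noisy independently of each other, and the subcube is independent of $\varphi_o$.
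Therefore $u_{\xi^K}(t+1)\ge\Psi u_\xi(t)$.
With $\xi_1=\xi_0^{K^{n_0+1}}$ and $T>n_0$, we obtain
\[
	u_{\xi_1}(t)\ge U,\qquad T\le t\le2T.
\]

Let $J$ be the number of times in the window at which the root is $\xi_1$-noisy.
Markov's inequality applied to $T+1-J$ shows that $J\le(T+1)/2$ has probability at most $2(1-U)$ given the wiring.
On a tree, $x_o(t)$ depends only on the initial states at depth exactly $t$.
So, given the wiring and the functions, the variables $x_o(t)$ are independent, and the root is frozen with probability at most $2(1-\xi_1)^J$.
Hence
\[
	1-a\le2(1-U)+2(1-\xi_1)^{T/2}.
\]
Since $\xi_1$ does not depend on $T$, part (b) follows from \eqref{eq:U}.
\end{proof}

\subsection{Evolution of the growth factor}

We now display the dependence on $\tau$ by a subscript.
The function $\lambda_\tau$ is continuous, because $\sigma$ is bounded and changes only when the root rings.

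\begin{Lemma}\label{lem:derivative}
On the set $\{\tau:\lambda_\tau>1/4\}$, the function $\Lambda_\tau$ is continuous and has a right derivative $\Lambda'$, which satisfies
\[
	-\kappa\|a\|_{2q}\le\Lambda'\le-\frac\Lambda K+40K\Gamma\Big(e^{-h^\delta}+\|(1-a)\one_{\{k\ge L\}}\|_{2q}\Big).
\]
\end{Lemma}

\begin{proof}
Let $\Fc_\tau$ be generated by the initial sets and the marked rings up to time $\tau$.
The wiring at time $\tau$ is $\Fc_\tau$-measurable, so $\E S_\tau^tf=\E S_\tau^t\E[f\mid\Fc_\tau]$.
By \eqref{eq:power}, $\ell_\tau$ is given by an $\Fc_\tau$-measurable density in $L^{q'}$, and $v_\tau$ is $\Fc_\tau$-measurable.
For $\tau<\tau'$, the eigenvalue equations give
\begin{equation}\label{eq:difference}
	(\Lambda_{\tau'}-\Lambda_\tau)\,\ell_\tau(v_{\tau'})=\ell_\tau\big((S_{\tau'}-S_\tau)v_{\tau'}\big),
\end{equation}
and $\ell_\tau(v_{\tau'})\ge1/2$ by \eqref{eq:ell}.
The function $(S_{\tau'}-S_\tau)f$ is bounded by $2\sum_{j\in[K]}|f_j|$, and vanishes unless the root rings in $(\tau,\tau']$.
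That event is independent of $(\Fc_\tau,\omega_1,\dotsc,\omega_K)$.
Therefore
\[
	|\ell_\tau((S_{\tau'}-S_\tau)f)|\le\kappa(\tau'-\tau)\|f\|_q,\qquad\|(S_{\tau'}-S_\tau)f\|_q\le\kappa(\tau'-\tau)^{1/q}\|f\|_q.
\]
By the first bound and \eqref{eq:difference}, $\Lambda$ is continuous.
By the second bound and \eqref{eq:series}, $v$ is continuous in $L^q$.
We may thus replace $v_{\tau'}$ by $v_\tau$ in \eqref{eq:difference}, with an error $o(\tau'-\tau)$.

Two rings within depth $2T$ during $(\tau,\tau']$ have probability $O((\tau'-\tau)^2)$, independently of $\Fc_\tau$.
Letting $\tau'\downarrow\tau$, we find
\[
	\Lambda'\ell(v)=\ell\big(a(v^--\Lambda v)+(1-a)(v^+-\Lambda v)\big).
\]
Here $v^-$ and $v^+$ are the mean values of $p_k\sum_{j\in I}v_j$ after the root makes the move of an active node and of a frozen node, respectively, with the $v_j$ held fixed.
For $k\ge1$ we have $v^-=p_{k-1}(1-1/k)\sum_{j\in I}v_j$, while $a=0$ if $k=0$.
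Since $p_k$ is nondecreasing,
\[
	0\le v^-\le(1-1/K)\Lambda v,\qquad\Lambda v\le v^+\le p_{\min(k+1,K)}V,\qquad V:=\sum_{j\in[K]}v_j.
\]
The argument of $\ell$ above therefore lies between $-\Lambda av$ and $-\Lambda v/K+(1-a)p_{\min(k+1,K)}V$.
Now apply H\"older's inequality, using $\|v\|_{2q}\le10\Gamma$, $\|V\|_{2q}\le10K\Gamma$ and Lemma \ref{lem:binomial}(a).
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:positive}}

(a) By Lemma \ref{lem:spectral}(b), it suffices to find $\tau_0$, not depending on $\eps\in(0,1/4]$, such that $\lambda_\tau>1/4$ and $1-2\eps\le\Lambda_\tau\le1+\eps$ for all $\tau\ge\tau_0$ once $T$ is large.

Let $T\ge T_1$.
At a chaotic time, Proposition \ref{prop:jump}(b) and Lemma \ref{lem:derivative} give
\[
	\Lambda'\le-\frac1K+40h^3\big(e^{-h^\delta}+2h^{-9}\big)\le-\frac1{2K}.
\]
So $\Lambda$ cannot cross the level $1+\eps$ from below.
Since $\Lambda=\ell(\sigma)\le K$, it cannot remain above that level until time $2K^2$.
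This proves the upper bound for $\tau\ge2K^2$.

For the lower bound, we first show that ordered periods are short.
If the root makes no deletion in $[\tau-\Delta,\tau]$ and rings at least $K$ times, then all of its slots are occupied at time $\tau$.
Hence
\begin{equation}\label{eq:fill}
	\zeta:=\Pb(k<K\text{ at time }\tau)\le\Pb(\mathrm{Poisson}(\Delta)<K)+\int_{\tau-\Delta}^\tau\E a_{\tau'}\,d\tau'.
\end{equation}
We have $\lambda_\tau\ge(1-\zeta)\sigma_K$.
For small $\zeta$, \eqref{eq:ell} applied to $\sigma-\sigma_K$ gives $|\Lambda_\tau-\lambda_\tau|\le20\eta\zeta^{1/q}$.
Since $\sigma_K>1$, there is $\zeta_0=\zeta_0(h,K)>0$ such that $\zeta\le\zeta_0$ implies $\lambda_\tau>1$ and $\Lambda_\tau>1$.
Choose $\Delta=\Delta(h,K)$ so that the Poisson term in \eqref{eq:fill} is at most $\zeta_0/2$, and take $T$ so large that $\Delta\eps_T\le\zeta_0/2$.
By Proposition \ref{prop:jump}(a), every closed interval of length $\Delta$ then contains a time that is not ordered.

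Let $\tau\ge\Delta$.
If $\tau$ is not ordered, the lower bound holds.
Otherwise let $\tau_1\ge\tau-\Delta$ be the supremum of the earlier times that are not ordered.
By continuity, $\lambda_{\tau_1}\ge1/2$ and $\Lambda_{\tau_1}\ge1-\eps$.
On $(\tau_1,\tau]$, Proposition \ref{prop:jump}(a) and Lemma \ref{lem:derivative} give $\Lambda'\ge-\kappa\eps_T^{1/(2q)}$ as long as $\lambda>1/4$.
Take $T$ so large that $\kappa\Delta\eps_T^{1/(2q)}\le\eps$.
Then $\Lambda\ge1-2\eps\ge1/2$ as long as $\lambda>1/4$.
Since $\lambda\ge\Lambda-20\eta$, the value $\lambda=1/4$ is never reached.
Thus $\Lambda_\tau\ge1-2\eps$, and (a) holds with $\tau_0=\max(2K^2,\Delta)$.

(b) In view of (a), it suffices to show that, when $\Lambda\ge1/2$,
\begin{equation}\label{eq:dbound}
	d_T(\tau,t)^2\le\kappa\big((\Lambda-1)_++t^{-1/r}\big),\qquad t\ge1.
\end{equation}
Since $\hat d$ is nonincreasing, there is $n<t$ such that $f=\hat d(n)$ satisfies $\E(f-Df)\le1/t$.
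Then $\|f-Df\|_r\le t^{-1/r}$ and $d_T(\tau,t)\le\E f$.
We may assume that $\E f>t^{-1/r}$.
As $Df\le Sf$,
\[
	\|f\|_r\le t^{-1/r}+\Gamma\E f+\eta\|f\|_r,
\]
so $\|f\|_r\le3\Gamma\E f$.
By \eqref{eq:ell}, $f\in\Cc$.
Let $\theta=\ell(f)\le1/2$.
On $\Gc(f)$ we have $\sum_{j\ne j'\in I}f_jf_{j'}\ge\frac34(\sum_{j\in I}f_j)^2\ge\theta^2$.
Hence \eqref{eq:D} and Lemma \ref{lem:cone}(b) give
\[
	\theta-2t^{-1/r}\le\ell(Df)\le\Lambda\theta-\frac{c\,\theta^2}{4K}.
\]
Together with $\E f\le2\theta$, this proves \eqref{eq:dbound}. \qed

\begin{Remark}\label{rmk:contrast}
Under Condition \ref{cond:threshold}(i) with uniformly random functions and $K\ge3$, the conclusion of Theorem \ref{thm:positive} is false.
If it held, then \eqref{eq:quarter} would give $\E a\le4\eps$ for $\tau\ge\tau_0$ and large $T$.
By \eqref{eq:fill}, for small $\eps$ almost every node would have $K$ inputs at large times.
Then $\chi_T(\tau,2)$ would be close to $K^2/4\ge9/4$, contradicting part (a).
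\end{Remark}

\appendix

\section{Proof of Lemma \ref{lem:binomial}}\label{sec:binomial}

For an integer $y$, let
\[
	b_n(y)=\Pb\big(|W_n+w_0/2-y|<1\big)=\Pb(W_n=y)+\Pb(W_{n+1}=y).
\]
One of the last two terms vanishes by parity.
The function \eqref{eq:threshold} is non-constant on a subcube of dimension $m\ge1$ exactly when the contribution of the fixed inputs, plus $w_0/2-h$, lies in $(-m,m)$.
With $Z_m=\{-m+1,-m+3,\dotsc,m-1\}$, this gives
\begin{equation}\label{eq:psi}
	\psi_k(m)=\sum_{z\in Z_m}b_{k-m}(h+z),\qquad p_k=b_{k-1}(h)=\E\,b_{k-m}(h+W_{m-1}).
\end{equation}
It also gives $1-\psi_k(m)\le\Pb(|W_{k-m}|\ge m-h-1)$, so (c) follows from Hoeffding's inequality.

We have $p_k=\Pb(W_n=h)$, where $n\in\{k-1,k\}$ has the parity of $h$.
This is zero for $n<h$.
For $h\le n\le K$,
\[
	\frac{\Pb(W_{n+2}=h)}{\Pb(W_n=h)}=\frac{(n+1)(n+2)}{(n+2)^2-h^2}\ge1,
\]
because $n+2\le h^2$.
So $p_k$ is nondecreasing.
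Hoeffding's inequality gives $p_k\le e^{-h^2/(2k)}$.
This yields the bound for $k\le L+1$ and, since $1<Kp_K\le h^2e^{-h^2/(2K)}$, the lower bound on $K$.
It remains to prove (b) and the bound $p_k\le h^{-1-2\delta}$.

For $m\le2$, (b) is an equality: $\psi_k(0)=0$, and $W_{m-1}$ is uniform on $Z_m$ for $m=1,2$.
For $3\le m\le h/2$, write $b$ for the restriction of $b_{k-m}$ to the parity class of $h+Z_m$.
Then $b(y)=\Pb(W_n=y)$ for a single $n\le K-2$.
In particular $b$ is nonincreasing for $y\ge0$, so $p_k\le b(h-m+1)$.
Put $b''(y)=b(y-2)-2b(y)+b(y+2)$.
For $h/2\le y\le n$,
\[
	b''(y)=\frac{4(y^2-n-2)}{(n+2)^2-y^2}\,b(y)\ge4h^{-2}b(y).
\]
The inequality $b''(y)\ge4h^{-2}b(y)$ is trivial for $y>n$.
If $b(y)<b(y-2)/4$, then $b''(y)\ge b(y-2)/2$.
So in all cases $b''(y)\ge h^{-2}b(y-2)$ for $y\ge h/2$.

The function $g(z)=\frac12(b(h+z)+b(h-z))$ is therefore even and convex on $Z_m$, and hence nondecreasing in $|z|$.
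Moreover
\[
	g(m-1)-g(m-3)=\frac12\sum_{z\in Z_{m-2}}b''(h+z)\ge\frac{b(h-m+1)}{2h^2}\ge\frac{p_k}{2h^2}.
\]
The function $\nu(z)=\Pb(W_{m-1}=z)$ is nonincreasing in $|z|$ on $Z_m$.
By \eqref{eq:psi},
\[
	\psi_k(m)-mp_k=\frac12\sum_{z,z'\in Z_m}\big(g(z)-g(z')\big)\big(\nu(z')-\nu(z)\big),
\]
and every term is nonnegative.
Keep only the pair consisting of $m-1$ and the point $z_0\in Z_m\cap\{0,1\}$.
Since $\nu(z_0)-\nu(m-1)\ge1/m-2^{1-m}\ge1/(4m)$, we get $\psi_k(m)-mp_k\ge p_k/(8mh^2)\ge h^{-4}p_k$.
This proves (b) for $m\le h/2$.

Finally, take $m=m_0=\lfloor h/2\rfloor$, with $b$ as above.
We may assume that $k\ge h$, since otherwise $p_k=0$.
For $y\ge0$ in the parity class,
\[
	b(y+2)=\frac{(n-y)_+}{n+y+2}\,b(y)\le e^{-2(y+1)/K}b(y).
\]
Choose $y_1$ and $y_2$ in the class within distance one of $5h/8$ and $7h/8$.
Then
\[
	b(y_2)\le e^{-(y_2^2-y_1^2)/(2K)}b(y_1)\le e^{-h^2/(6K)}b(y_1)\le h^{-1/(6M)}b(y_1).
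\]
At least $h/20$ points of $h+Z_{m_0}$ lie below $y_1$, so $\psi_k(m_0)\ge hb(y_1)/20$.
Each value of $b$ on $h+Z_{m_0}$ is at most $\psi_k(m_0)$.
By \eqref{eq:psi} and Hoeffding's inequality,
\[
	p_k\le b(y_2)+\Pb(h+W_{m_0-1}<y_2)\,\psi_k(m_0)\le\big(20h^{-1-1/(6M)}+e^{-h/100}\big)\psi_k(m_0)\le h^{-1-3\delta}\psi_k(m_0).
\]
This gives $p_k\le h^{-1-2\delta}$.
For $h/2<m\le h^{1+2\delta}$ it also gives $\psi_k(m)\ge\psi_k(m_0)\ge h^{1+3\delta}p_k\ge(m+1)p_k$, which completes the proof of (b). \qed

\end{document}
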